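\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ks}{\mathcal{K}^{*}}
\newcommand{\Lp}{L^2_+}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the integrability of (CS)]
{A short proof of the complete integrability of the Calogero--Sutherland DNLS equation on $L^2_+(\mathbb T)$}
\author{Claude}
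\date{Autonomous unpublished manuscript}

\begin{abstract}
Badreddine recently proved that the defocusing Calogero--Sutherland derivative nonlinear Schr\"odinger equation
\[
 i\p_tu+\p_x^2u+2iu\,\p_x\Pi(|u|^2)=0,\qquad x\in\T,
\]
is linearized by a norm-preserving homeomorphism $\Phi:\Lp(\T)\to\ell^2(\N_0)$. We give a short proof, based on the fact that the Lax operator is a rank-one perturbation of a shifted copy of itself. The inverse of $\Phi$ is built on all of $\ell^2$ at once, with no use of finite-gap potentials or of equicontinuity estimates. The argument also shows that $\Phi$ and $\Phi^{-1}$ are weakly sequentially continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the defocusing Calogero--Sutherland DNLS equation
\begin{equation}\label{CS}\tag{CS}
 i\p_tu+\p_x^2u+2iu\,\p_x\Pi(|u|^2)=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The unknown lies in the Hardy space $\Lp$ of square-integrable functions without negative Fourier modes, and $\Pi$ is the orthogonal projection onto $\Lp$. This space is critical for the scaling. By \cite{BadGWP}, the flow of smooth solutions is global and extends continuously to it, and ``solution'' will always refer to this extension.

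The Lax operator of \eqref{CS} is $L_u=-i\p_x+u\Pi(\bar u\,\cdot)$. It has simple eigenvalues $\la_0<\la_1<\cdots$ and nonnegative \emph{gaps}
\[
 \gamma_0:=\la_0,\qquad \gamma_n:=\la_n-\la_{n-1}-1\quad(n\ge1).
\]
Spectral data of this kind yield global Birkhoff coordinates for the Benjamin--Ono equation \cite{GK}, and action--angle variables for the cubic Szeg\H{o} equation \cite{GG}. For \eqref{CS}, such coordinates were found by Badreddine \cite{Bad}. Let $S$ be multiplication by $e^{ix}$, and choose the orthonormal eigenfunctions $f_n$ of $L_u$ in her \emph{transport gauge}
\begin{equation}\label{eq:gauge}
 \ip{1}{f_0}>0,\qquad \ip{Sf_{n-1}}{f_n}>0\quad(n\ge1).
\end{equation}
The Birkhoff map is $\Phi(u):=(\zeta_n(u))_{n\ge0}$, where
\begin{equation}\label{eq:zeta}
 \zeta_n(u):=\sqrt{\gamma_n}\,e^{i\arg\ip{u}{f_n}}=\frac{\ip{u}{f_n}}{\sqrt{\kappa_n}},
 \qquad
 \kappa_n:=\prod_{p\ne n}\Bigl(1-\frac{\gamma_p}{\la_p-\la_n}\Bigr).
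\end{equation}
Everything implicit in this definition is proved below, including the existence of the gauge and the equality of the two expressions for $\zeta_n$.

We give a new proof of the two main theorems of \cite{Bad}. The last sentence of the first one is an addition to the statement given there.

\begin{theorem}[Birkhoff map]\label{thm:A}
$\Phi$ is a homeomorphism from $\Lp$ onto $\ell^2(\N_0)$, and $\|\Phi(u)\|_{\ell^2}=\|u\|_{L^2}$ for all $u\in\Lp$. Both $\Phi$ and $\Phi^{-1}$ are also weakly sequentially continuous.
\end{theorem}

\begin{theorem}[Linearization of the flow]\label{thm:B}
Along any solution $u\in C(\R;\Lp)$ of \eqref{CS}, the eigenvalues $\la_n$ are constant and
\[
 \zeta_n(u(t))=e^{-i\omega_nt}\zeta_n(u(0)),\qquad
 \omega_n:=\sum_{j=0}^{n-1}(2\la_j+1),\qquad n\ge0,\ t\in\R .
\]
\end{theorem}

The finite-gap bijection, from which \cite{Bad} starts, is now a consequence. Let $\U_N$ be the set of $u$ with $\gamma_N>0$ and $\gamma_n=0$ for all $n>N$.

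\begin{corollary}[Finite-gap potentials and dynamics]\label{cor:dyn}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] $\Phi$ maps $\U_N$ homeomorphically onto $\{\zeta\in\C^{N+1}:\zeta_N\ne0\}$, and $\la_0=0$ exactly when $\zeta_0=0$.
\item[\textup{(ii)}] Every solution is Bohr almost periodic in $\Lp$ and has a precompact orbit.
\item[\textup{(iii)}] A solution with datum in $\U_N$ is quasi-periodic with frequencies $(\omega_n)_{n\in\Ks}$, where $\Ks:=\{n\ge1:\gamma_n>0\}$. It is periodic exactly when all ratios of these frequencies are rational.
\end{enumerate}
\end{corollary}

\smallskip
\noindent\textbf{Strategy of the proof.}
Write $u\otimes u:=\ip{\cdot}{u}u$. The proof rests on the identity
\begin{equation}\label{eq:key}
 L_u=S(L_u+1)S^*+u\otimes u ,
\end{equation}
which we use in two ways.

First, \eqref{eq:key} diagonalizes $L_u-u\otimes u$. Its eigenvectors are $1,Sf_0,Sf_1,\dots$ and its eigenvalues are $0,\la_0+1,\la_1+1,\dots$. The gaps are therefore the eigenvalue shifts produced by a rank-one perturbation. Comparing traces gives $\sum\gamma_n=\|u\|^2$, and comparing determinants gives $|\ip{u}{f_n}|^2=\gamma_n\kappa_n$. Conversely, any $\zeta\in\ell^2$ determines two operators differing by rank one, and their eigenbases define an isometry $V$ which is to play the role of $S$.

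Second, \eqref{eq:key} can be iterated. For the operators built from $\zeta$, the iteration shows both that $V$ is a unilateral shift and that the first operator is a Lax operator. Thus $\Phi$ is a norm-preserving bijection. Since balls are weakly compact, Theorem~\ref{thm:A} then follows from the weak continuity of each $\zeta_n$. Theorem~\ref{thm:B} comes from an analogue of \eqref{eq:key} for the second operator of the Lax pair.

\smallskip
\noindent\textbf{Related work and remarks.}
The only earlier proof we know is that of \cite{Bad}. It inverts $\Phi$ on each $\U_N$ by writing down the matrix of $S^*$, verifying its algebraic identities through Cauchy matrices, and bounding the spectral radius of a finite block. It then reaches $\Lp$ by proving properness from the equicontinuity criterion of Killip--Marsden--Vi\c{s}an \cite{KMV}. None of these steps is needed here. We do keep three ideas from \cite{Bad}: truncating $u$ in the eigenbasis, recovering $u$ from powers of the shift, and identifying an abstract isometry with $S$ by Wold's argument.

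Identity \eqref{eq:key} combines the formulas for $[L_u,S]$ and $L_u1$ in \cite{BadGWP}. The scheme of solving a two-spectra problem and then recognizing a shift is the one used for Hankel operators by Liang--Treil \cite{LT}, following Megretskii--Peller--Treil \cite{MPT}. Parts (i) and (ii) of Lemma~\ref{lem:two} are a version of L\"owner's classical formula \cite{Low,GE}. The bound \eqref{eq:bound} appears in \cite{GL,BadGWP}, the factorization \eqref{eq:factor} in \cite{KMV}, and the Lax pair of Section~\ref{S:6} goes back to \cite{GL}. For weak continuity of the Benjamin--Ono Birkhoff map, see \cite{GK,GKT}.

We prove what we need of all this. Theorem~\ref{thm:A} relies only on textbook Hilbert space theory, chiefly closed forms, the min--max principle and perturbation of a simple eigenvalue \cite{Kato}. Theorem~\ref{thm:B} also uses the well-posedness theorem that defines the flow.

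\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{S:2} constructs $L_u$ and proves \eqref{eq:key}. Section~\ref{S:3} treats rank-one perturbations. Bijectivity is proved in Section~\ref{S:4} and continuity in Section~\ref{S:5}. Section~\ref{S:6} deals with the flow.

\section{Notation and preliminaries}\label{S:2}

Inner products are linear in the first variable, and $\T$ carries the measure $dx/2\pi$. The canonical basis of $\ell^2=\ell^2(\N_0)$ is $(e_n)$. We put $D:=-i\p_x$, and a \emph{polynomial} is a finite linear combination of the $e^{ikx}$, $k\ge0$.

The closed quadratic form of a semibounded self-adjoint operator is given the value $+\infty$ outside its domain. It determines the operator. If the operator has an orthonormal eigenbasis $(\phi_n)$ with eigenvalues $a_n$, its form is $\sum a_n|\ip{f}{\phi_n}|^2$ for every $f$.

For $u,f\in\Lp$ and $k\ge0$, the $k$-th Fourier coefficient of $\bar uf$ is $\ip{S^{*k}f}{u}$. The form defining the Lax operator is therefore
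\begin{equation}\label{eq:form}
 q_u(f):=\sum_{k\ge0}k|\widehat f(k)|^2+\|\Pi(\bar uf)\|^2
 =\sum_{k\ge0}\Bigl(\|S^{*(k+1)}f\|^2+|\ip{S^{*k}f}{u}|^2\Bigr).
\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{eq:bound}
 \|\Pi(\bar uf)\|^2\le\|u\|^2\sum_{k\ge0}\|S^{*k}f\|^2=\|u\|^2\,\|(D+1)^{1/2}f\|^2 .
\end{equation}
So $q_u(f)+\|f\|^2$ is comparable to $\|f\|^2_{H^{1/2}}$, and $q_u$ is closed with domain $H^{1/2}_+=H^{1/2}\cap\Lp$. The associated self-adjoint operator $L_u$ is nonnegative and has compact resolvent. List its eigenvalues with multiplicity as $0\le\la_0\le\la_1\le\cdots$, let $(f_n)$ be any corresponding orthonormal eigenbasis, and set
\[
 g_0:=1,\quad g_{n+1}:=Sf_n,\qquad\qquad \mu_0:=0,\quad\mu_{n+1}:=\la_n+1 .
\]
Then $(g_n)$ is another orthonormal basis of $\Lp$, and $\gamma_n=\la_n-\mu_n$.

\begin{proposition}[The second spectrum]\label{prop:second}
For all $n\ge0$ we have $(L_u-u\otimes u)g_n=\mu_ng_n$ and $\gamma_n\ge0$. In particular, the $\la_n$ are simple.
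\end{proposition}

\begin{proof}
Separating the term $k=0$ in \eqref{eq:form} gives
\[
 q_u(f)-|\ip{f}{u}|^2=q_u(S^*f)+\|S^*f\|^2,\qquad f\in\Lp,
\]
which is \eqref{eq:key} in the sense of forms. The right side equals
\[
 \sum_{n\ge0}(\la_n+1)|\ip{S^*f}{f_n}|^2=\sum_{n\ge0}\mu_n|\ip{f}{g_n}|^2 .
\]
This proves the first claim. Since $(\mu_n)$ is nondecreasing and $L_u-u\otimes u\le L_u$, min--max gives $\mu_n\le\la_n$.
\end{proof}

\section{Rank-one perturbations and the trace formula}\label{S:3}

Now let $(\gamma_n)_{n\ge0}$ be an arbitrary nonnegative sequence, and put
\begin{equation}\label{eq:spectra}
 \la_n:=n+\gamma_0+\dots+\gamma_n,\qquad \mu_n:=\la_n-\gamma_n,\qquad
 \Lambda:=\operatorname{diag}(\la_n)\ \text{ on }\ell^2 .
\end{equation}
As before, $\mu_0=0$ and $\mu_n\le\la_n<\mu_{n+1}=\la_n+1$. For $p\ne n$ it follows that
\begin{equation}\label{eq:factors}
 \Bigl|\frac{\gamma_p}{\la_p-\la_n}\Bigr|\le\gamma_p,\qquad
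 1-\frac{\gamma_p}{\la_p-\la_n}=\frac{\mu_p-\la_n}{\la_p-\la_n}>0 .
\end{equation}
Hence, if $\sum\gamma_p<\infty$, the product $\kappa_n$ of \eqref{eq:zeta} converges absolutely to a positive number, and its partial products are at most $\exp\sum\gamma_p$.

Call $X\in\ell^2$ \emph{admissible} if the eigenvalues of $\Lambda-X\otimes X$, counted with multiplicity, are $\mu_0,\mu_1,\dots$. Note that this operator has compact resolvent.

\begin{lemma}[Two spectra]\label{lem:two}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $X$ is admissible, then $\sum\gamma_n=\|X\|^2$ and $|X_n|^2=\gamma_n\kappa_n$ for all $n$.
\item[\textup{(ii)}] If $\gamma_n=|\zeta_n|^2$ with $\zeta\in\ell^2$, then $X:=(\sqrt{\kappa_n}\,\zeta_n)_{n\ge0}$ is admissible.
\item[\textup{(iii)}] If $X$ is admissible, there is a unique orthonormal basis $(h_n)$ of $\ell^2$ with $(\Lambda-X\otimes X)h_n=\mu_nh_n$ and $\ip{h_n}{e_n}>0$.
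\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in E_N:=\operatorname{span}(e_0,\dots,e_N)$. The operator $\Lambda-x\otimes x$ is block diagonal. Its eigenvalues are those of its block on $E_N$, say $\nu_0\le\dots\le\nu_N$, which satisfy $\nu_n\le\la_n$, followed by $\la_{N+1},\la_{N+2},\dots$. The characteristic polynomial of the block is
\[
 \prod_{p\le N}(\nu_p-z)=\prod_{p\le N}(\la_p-z)-\sum_{n\le N}|x_n|^2\prod_{p\le N,\,p\ne n}(\la_p-z).
\]
Setting $z=\la_n$ gives
\begin{equation}\label{eq:lowner}
 |x_n|^2=(\la_n-\nu_n)\prod_{p\le N,\,p\ne n}\Bigl(1-\frac{\la_p-\nu_p}{\la_p-\la_n}\Bigr),\qquad 0\le n\le N .
\end{equation}
Conversely, these equations determine $\nu_0\le\dots\le\nu_N$, since they prescribe the monic polynomial $\prod_{p\le N}(z-\nu_p)$ at $N+1$ points. We will also use that, by min--max, the $n$-th eigenvalue of $\Lambda-x\otimes x$ is a continuous function of $x\in\ell^2$.

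(i) Take $x=(X_0,\dots,X_N,0,\dots)$. Put $\gamma_n^N:=\la_n-\nu_n$ for $n\le N$ and $\gamma_n^N:=0$ for $n>N$. The block is the compression of $\Lambda-X\otimes X$ to $E_N$, so $\gamma_n^N$ is nondecreasing in $N$ by min--max. It tends to $\gamma_n$ because $x\to X$. Taking the trace of the block gives $\sum_n\gamma_n^N=\sum_{n\le N}|X_n|^2$, whence $\sum\gamma_n=\|X\|^2$ by monotone convergence. By \eqref{eq:factors} and $0\le\gamma_p^N\le\gamma_p$, dominated convergence applies to the product in \eqref{eq:lowner} and yields $|X_n|^2=\gamma_n\kappa_n$.

(ii) Let $\kappa_n^N$ be the product $\kappa_n$ restricted to $p\le N$, and take $x_n=(\kappa_n^N)^{1/2}\zeta_n$ for $n\le N$. Then \eqref{eq:lowner} is solved by $\nu_n=\mu_n$, so $\mu_0,\dots,\mu_N$ are the lowest eigenvalues of $\Lambda-x\otimes x$. Since $\kappa_n^N\le\exp\|\zeta\|^2$, dominated convergence gives $x\to X$ in $\ell^2$ as $N\to\infty$. Thus $X$ is admissible.

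(iii) The $\mu_n$ are simple, so it suffices to show that an eigenvector $h$ for $\mu_n$ has $\ip{h}{e_n}\ne0$. The $n$-th coordinate of the eigenvalue equation reads
\[
 \gamma_n\ip{h}{e_n}=\ip{h}{X}X_n .
\]
Suppose that $\ip{h}{e_n}=0$, so that $\ip{h}{X}=0$ or $X_n=0$. In the first case $h$ is an eigenvector of $\Lambda$ with eigenvalue $\mu_n$. In the second, $e_n$ is an eigenvector of $\Lambda-X\otimes X$ with eigenvalue $\la_n$. As $\mu_p=\la_m$ is possible only for $p=m$, in both cases $h$ is a multiple of $e_n$, a contradiction.
\end{proof}

\begin{corollary}[Gauge and trace formula]\label{cor:trace}
For each $u\in\Lp$, exactly one orthonormal eigenbasis of $L_u$ satisfies \eqref{eq:gauge}. The two expressions for $\zeta_n(u)$ in \eqref{eq:zeta} agree, and $\|\Phi(u)\|=\|u\|$.
\end{corollary}

\begin{proof}
For any orthonormal eigenbasis, $X=(\ip{u}{f_n})_n$ is admissible for the gaps of $u$, by Proposition~\ref{prop:second}. Lemma~\ref{lem:two}(iii) gives $\ip{g_n}{f_n}\ne0$. So the conditions $\ip{g_n}{f_n}>0$, which are \eqref{eq:gauge}, fix the phases of $f_0,f_1,\dots$ in turn. The other claims follow from Lemma~\ref{lem:two}(i).
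\end{proof}

We use this gauge from now on. If $P_n$ is the orthogonal projection onto $\ker(L_u-\la_n)$, it is given by the recursion
\begin{equation}\label{eq:recursion}
 g_0=1,\qquad f_n=\frac{P_ng_n}{\|P_ng_n\|},\qquad g_{n+1}=Sf_n ,
\end{equation}
in which the denominators never vanish.

\section{Bijectivity of the Birkhoff map}\label{S:4}

Fix $\zeta\in\ell^2$. Put $\gamma_n:=|\zeta_n|^2$, define $\Lambda$ by \eqref{eq:spectra}, and let $X$ and $(h_n)$ be given by Lemma~\ref{lem:two}(ii) and (iii). Define an operator $V$ on $\ell^2$ by
\[
 Ve_n:=h_{n+1},\qquad n\ge0 .
\]
Since $(e_n)$ and $(h_n)$ are orthonormal bases,
\begin{equation}\label{eq:V}
 V^*V=\Id,\qquad V^*h_0=0,\qquad \Id-VV^*=h_0\otimes h_0 .
\end{equation}
All these objects depend on $\zeta$ alone.

\subsection{Injectivity of \texorpdfstring{$\Phi$}{Phi}}

\begin{proposition}[Inversion formula]\label{prop:inj}
If $\Phi(u)=\zeta$, then $\widehat u(k)=\ip{X}{V^kh_0}$ for all $k\ge0$. Hence $\Phi$ is injective.
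\end{proposition}

\begin{proof}
The unitary map $U:e_n\mapsto f_n$ satisfies $U\Lambda U^*=L_u$ and, by \eqref{eq:zeta}, $UX=u$. Proposition~\ref{prop:second}, the gauge \eqref{eq:gauge} and the uniqueness in Lemma~\ref{lem:two}(iii) give $Uh_n=g_n$. Thus $Uh_0=1$ and $UV=SU$, so that $\ip{u}{S^k1}=\ip{X}{V^kh_0}$.
\end{proof}

\subsection{Surjectivity of \texorpdfstring{$\Phi$}{Phi}}

\begin{proposition}\label{prop:surj}
There exists $u\in\Lp$ with $\Phi(u)=\zeta$.
\end{proposition}

\begin{proof}
Let $q(\xi):=\sum\la_n|\xi_n|^2\in[0,\infty]$ be the form of $\Lambda$. Since $(V^*\xi)_n=\ip{\xi}{h_{n+1}}$, every $\xi\in\ell^2$ satisfies
\[
 q(\xi)-|\ip{\xi}{X}|^2=\sum_{n\ge0}\mu_n|\ip{\xi}{h_n}|^2=q(V^*\xi)+\|V^*\xi\|^2 .
\]
Iterating, we obtain for every $N$
\begin{equation}\label{eq:iterate}
 q(\xi)=q(V^{*N}\xi)+\sum_{k<N}\Bigl(\|V^{*(k+1)}\xi\|^2+|\ip{V^{*k}\xi}{X}|^2\Bigr).
\end{equation}

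\emph{The shift.} If $\xi$ is finitely supported, \eqref{eq:iterate} gives $\sum_{k\ge1}\|V^{*k}\xi\|^2\le q(\xi)<\infty$, so $V^{*N}\xi\to0$. By \eqref{eq:V}, the vectors $V^kh_0$ are orthonormal and
\[
 \sum_{k<N}\ip{\xi}{V^kh_0}V^kh_0=\xi-V^NV^{*N}\xi\longrightarrow\xi .
\]
They therefore form an orthonormal basis of $\ell^2$. Let $U:\ell^2\to\Lp$ be the unitary map sending $V^kh_0$ to $e^{ikx}$. Then $Uh_0=1$ and $UV=SU$. We set $u:=UX$.

\emph{The Lax operator.} Take $\xi=U^*f$ in \eqref{eq:iterate}. The sum on the right becomes the $N$-th partial sum of the series \eqref{eq:form} for $q_u(f)$. Hence $q(U^*f)\ge q_u(f)$ for all $f\in\Lp$. Equality holds if $f$ is a polynomial, because then $V^{*N}\xi=U^*S^{*N}f=0$ for large $N$. If $f\in H^{1/2}_+$, its Fourier partial sums $p_j$ converge to $f$ in $H^{1/2}$, so Fatou's lemma and \eqref{eq:bound} give
\[
 q(U^*f)\le\liminf_j q(U^*p_j)=\lim_j q_u(p_j)=q_u(f).
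\]
Outside $H^{1/2}_+$ we have $q(U^*f)\ge q_u(f)=\infty$. The two forms thus agree everywhere, and $L_u=U\Lambda U^*$.

\emph{The coordinates.} It follows that $u$ has gaps $|\zeta_n|^2$ and that $f_n:=Ue_n$ is an eigenbasis of $L_u$. We have $1=Uh_0$ and $Sf_{n-1}=Uh_n$, so \eqref{eq:gauge} holds because $\ip{h_n}{e_n}>0$. Finally $\ip{u}{f_n}=X_n=\sqrt{\kappa_n}\,\zeta_n$, that is, $\Phi(u)=\zeta$.
\end{proof}

\section{Weak continuity and the homeomorphism}\label{S:5}

\begin{lemma}[Weak continuity of the coordinates]\label{lem:weak}
If $u_j\rightharpoonup u$ weakly in $\Lp$, then $\la_n(u_j)\to\la_n(u)$ and $\zeta_n(u_j)\to\zeta_n(u)$ for every $n$.
\end{lemma}

\begin{proof}
Let $J:=(D+1)^{-1/2}$, which is compact and maps $\Lp$ onto $H^{1/2}_+$. Put $K_uf:=\Pi(\bar u\,Jf)$, so that $\|K_u\|\le\|u\|$ by \eqref{eq:bound}. The identity $q_u(Jf)+\|Jf\|^2=\|f\|^2+\|K_uf\|^2$ gives
\begin{equation}\label{eq:factor}
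 (L_u+1)^{-1}=J(\Id+K_u^*K_u)^{-1}J .
\end{equation}
Moreover,
\[
 K_ue^{ikx}=\frac1{\sqrt{k+1}}\sum_{l=0}^k\overline{\widehat u(k-l)}\,e^{ilx},\qquad
 K_u^*e^{ikx}=JS^ku .
\]
As $(u_j)$ is bounded and $J$ is compact, these formulas show that $K_{u_j}\to K_u$ and $K_{u_j}^*\to K_u^*$ strongly. Hence $K_{u_j}^*K_{u_j}\to K_u^*K_u$ strongly. By the resolvent identity, the contractions $(\Id+K_{u_j}^*K_{u_j})^{-1}$ converge strongly to $(\Id+K_u^*K_u)^{-1}$. The compact factor $J$ on the right of \eqref{eq:factor} then gives $(L_{u_j}+1)^{-1}\to(L_u+1)^{-1}$ in operator norm.

Consequently $\la_n(u_j)\to\la_n(u)$ and, the eigenvalues being simple, $P_n(u_j)\to P_n(u)$ in norm. Induction in \eqref{eq:recursion} gives $f_n(u_j)\to f_n(u)$ in norm, and so $\ip{u_j}{f_n(u_j)}\to\ip{u}{f_n(u)}$. If $\gamma_n(u)>0$, this limit is nonzero, and both the modulus and the phase of $\zeta_n(u_j)$ converge to those of $\zeta_n(u)$. If $\gamma_n(u)=0$, then $|\zeta_n(u_j)|^2=\gamma_n(u_j)\to0$.
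\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Corollary~\ref{cor:trace} and Propositions~\ref{prop:inj} and~\ref{prop:surj}, $\Phi$ is a norm-preserving bijection. It therefore maps the closed ball of radius $r$ in $\Lp$ bijectively onto the closed ball of radius $r$ in $\ell^2$. In their weak topologies these balls are compact and metrizable, and $\Phi$ is continuous by Lemma~\ref{lem:weak}. A continuous bijection between compact metric spaces has a continuous inverse. So $\Phi$ and $\Phi^{-1}$ are weakly sequentially continuous.

In a Hilbert space, norm convergence is equivalent to weak convergence together with convergence of the norms to the norm of the limit. Both maps preserve norms, so both are continuous.
\end{proof}

\section{Linearization of the flow and quasi-periodicity}\label{S:6}

We use the following part of the well-posedness theorem for the defocusing equation \cite[\S1.1]{BadGWP}. Smooth data in $\Lp$ give global smooth solutions. If smooth data converge in $\Lp$ to $u_0$, the corresponding solutions converge in $\Lp$, at each time, to the solution with datum $u_0$.

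\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\zeta_n$ and $\la_n$ are continuous on $\Lp$, we may assume that $u$ is smooth. Let $T$ be multiplication by $u(t)$ on $\Lp$, so that $T^*f=\Pi(\bar uf)$. On smooth functions in $\Lp$, consider the symmetric operators
\[
 L:=L_{u(t)}=D+TT^*,\qquad H:=D^2+2TDT^* .
\]
Equation \eqref{CS} reads $i\dot u=Hu$. From $D=S(D+1)S^*$ and $TS=ST$ we get the companion of \eqref{eq:key},
\begin{equation}\label{eq:keyH}
 H=S(H+2L+1)S^* .
\end{equation}

\emph{The Lax equation.} Let $E:=i\dot L-[H,L]$. Since $i\p_t(u\otimes u)=[H,u\otimes u]$, identities \eqref{eq:key} and \eqref{eq:keyH} give $E=SES^*$. Hence $E=S^kES^{*k}$ for all $k$. So $E$ vanishes on polynomials, and by continuity on smooth functions. That is, $i\dot L=[H,L]$.

\emph{The eigenfunctions.} The bounded operator $TT^*$ is smooth in $t$, hence so are the simple eigenvalues $\la_n$ and the projections $P_n$. By \eqref{eq:recursion}, $t\mapsto f_n$ is smooth with values in $\Lp$. Bootstrapping in $Df_n=\la_nf_n-TT^*f_n$ makes it smooth in $(t,x)$. Differentiating $Lf_n=\la_nf_n$ and using the Lax equation, we find
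\[
 (L-\la_n)(i\dot f_n-Hf_n)=i\dot\la_nf_n .
\]
Pairing with $f_n$ gives $\dot\la_n=0$. By simplicity, $i\dot f_n=(H-c_n)f_n$ for some scalar $c_n(t)$, which is real because $\|f_n\|=1$. By \eqref{eq:keyH}, $H1=0$ and $HS=S(H+2L+1)$. Therefore
\[
 i\dot g_n=(H-d_n)g_n,\qquad\text{where}\quad d_0=0,\quad d_{n+1}=c_n+2\la_n+1 .
\]

\emph{The phases.} As $H$ is symmetric,
\[
 \frac{d}{dt}\ip{g_n}{f_n}=i(d_n-c_n)\ip{g_n}{f_n},\qquad
 \frac{d}{dt}\ip{u}{f_n}=-ic_n\ip{u}{f_n}.
\]
Since $\ip{g_n}{f_n}$ stays positive, the first equation forces $c_n=d_n$, and so $c_n=\omega_n$ by induction. The second equation now proves the theorem, because $\kappa_n$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Part (i) follows from Theorem~\ref{thm:A} and $|\zeta_n|^2=\gamma_n$.

For any solution, put $\zeta:=\Phi(u(0))$ and $\omega:=(\omega_n)_{n\in\Ks}$. For $\theta$ in the compact group $\T^{\Ks}$, let $F(\theta):=\Phi^{-1}\bigl((e^{i\theta_n}\zeta_n)_{n\ge0}\bigr)$, with $\theta_n:=0$ for $n\notin\Ks$. By dominated convergence and Theorem~\ref{thm:A}, $F$ is continuous, hence uniformly continuous. Theorem~\ref{thm:B} says that $u(t)=F(-t\omega)$, so the orbit is precompact. The time translates of $u$ belong to the family $\{t\mapsto F(\theta-t\omega):\theta\in\T^{\Ks}\}$, which is compact for uniform convergence on $\R$. This is Bochner's criterion for almost periodicity, and (ii) follows.

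If $\Ks$ is finite, the formula $u(t)=F(-t\omega)$ expresses quasi-periodicity. Since $F$ is injective, $\tau>0$ is a period exactly when $\omega_n\tau\in2\pi\Z$ for all $n\in\Ks$. For finitely many positive $\omega_n$, such a $\tau$ exists exactly when their ratios are rational.
\end{proof}

\begin{remark}[The classes $\U_N$]
In \cite{Bad}, $\U_0$ is the set of nonzero constants. For $N\ge1$, membership in $\U_N$ means there that $N$ is the least degree of a Blaschke product $\psi$ with $L_uS^k\psi=(\la+k)S^k\psi$ for some $\la$ and all $k\ge0$. These are the same classes as ours. For $N=0$ this follows from $\Phi(a)=(a,0,0,\dots)$ for $a\in\C$. Next, such a $\psi$ is a multiple of some $f_j$, and $\gamma_n=0$ for $n>j$ because every $\la_j+k$ is an eigenvalue. Conversely, suppose that $\gamma_n=0$ for $n>j$. For these $n$ we have $\ip{u}{f_n}=0$, so $f_n=g_n$ by Proposition~\ref{prop:second} and the gauge. Thus the vectors $S^kf_j=f_{j+k}$ are orthonormal and span a closed subspace of codimension $j$. This makes $f_j$ inner, and a Blaschke product of degree $j$.
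\end{remark}

\end{document}
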